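\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\oV}{\overline V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Koszulity for Pythagorean fields]{Koszulity theorems for
Pythagorean fields via their spaces of $\R$-places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Positselski's Koszulity conjecture at the prime $2$ for all
Pythagorean fields $K$: the mod $2$ Galois cohomology rings of $K$ and
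$K(\sqrt{-1})$ are Koszul algebras. For $K(\sqrt{-1})$ we also prove his
stronger conjecture that the Steinberg ideal has a linear resolution over
the exterior algebra. Hence the commutator subgroup of the maximal
pro-$2$ Galois group of $K(\sqrt{-1})$ is free. No bound on the number of
square classes or on the cohomological dimension is assumed. The proof
rests on the way in which orderings are glued into $\R$-places.
\end{abstract}
\maketitle

\section{Introduction}
For a field $K$ of characteristic different from $2$, we write $k_*(K)$
for its \textbf{Milnor ring} modulo $2$. This is the graded $\F$-algebra
generated by symbols $\{a\}$ of degree $1$, for $a\in K^\times$, subject to
\[
\{ab\}=\{a\}+\{b\}\qquad\mbox{and}\qquad \{a\}\{1-a\}=0\quad(a\ne1)\>.
\]
By Voevodsky's theorem \cite{V}, it is isomorphic to the Galois
cohomology ring $H^*(K,\F)$, and also to the cohomology ring of the
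maximal pro-$2$ Galois group $G_K(2)$. A connected graded $\F$-algebra
$A$ is called \textbf{Koszul} if $\Tor^A_j(\F,\F)$ is concentrated in
degree $j$ for every $j$. The field $K$ is called \textbf{Pythagorean} if
every sum of two squares in $K$ is a square.

Positselski's \textbf{Koszulity conjecture} (\cite{P2}, going back to
\cite{PV}) predicts at the prime $2$ that $k_*(K)$ is Koszul. We settle
it for Pythagorean fields:

\begin{theorem}\label{koszul}
Take a Pythagorean field $K$ of characteristic different from $2$, and
set $F=K(\sqrt{-1})$. Then $k_*(K)$ and $k_*(F)$ are Koszul.
\end{theorem}

Since $-1$ is a square in $F$, the ring $k_*(F)$ is a quotient of the
exterior algebra $\Lambda=\Lambda(F^\times/F^{\times2})$. The kernel $J$
is the \textbf{Steinberg ideal}. In \cite{P1}, Positselski proposed the
stronger hypothesis that $J$ has a linear resolution over $\Lambda$. We
will deduce Theorem~\ref{koszul} from this hypothesis, which is our main
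result:

\begin{theorem}\label{module}
For $K$ and $F$ as in Theorem~\ref{koszul}, the space
$\Tor^\Lambda_j(J,\F)$ is concentrated in degree $j+2$ for every $j\geq0$.
\end{theorem}

The hypothesis was introduced because it implies Positselski's form of
Bogomolov's freeness conjecture \cite[Conjecture~2]{P1}. Thus we obtain:

\begin{corollary}\label{free}
For $K$ and $F$ as in Theorem~\ref{koszul}, adjoin to $F$ all roots of
$2$-power order of all its elements. The maximal pro-$2$ Galois group of
the resulting field is the closed commutator subgroup of $G_F(2)$, and it
is a free pro-$2$ group.
\end{corollary}

There is also a consequence for arbitrary fields.

\begin{corollary}\label{invol}
Take any field $k$ of characteristic different from $2$ and a closed
subgroup $G$ of $G_k(2)$ which is topologically generated by involutions.
Then $H^*(G,\F)$ is Koszul, and the second closed commutator subgroup of
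$G$ is a free pro-$2$ group.
\end{corollary}

\medskip
The Koszulity conjecture was proved for local and global fields in
\cite{P2}, and for fields of virtual cohomological dimension at most $1$
by P\'al and Quick \cite{PQ}. The work closest to ours is that of
Min\'a\v c, Pasini, Quadrelli and T\^an \cite{MPQT}, who proved it for
Pythagorean fields with \emph{finitely many} square classes, and more
generally for Galois groups of elementary type. For refinements in that
setting see \cite{MPPT} and \cite{HMMT}, and for the freeness conjecture
see \cite{QW}. These results use the theorem of Jacob and Min\'a\v c
(\cite{J}, \cite{Mi}) that for such a field, $G_K(2)$ is built in finitely
many steps by free and semidirect products. Some infinitely generated
groups are treated in \cite{EH}.

Our proof uses no decomposition of the Galois group. It applies, for
instance, to the Pythagorean closure $K$ of $\R(x_1,\ldots,x_d)$,
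$d\geq1$. This field has infinitely many orderings, hence infinitely many
square classes. Moreover, $F$ has cohomological dimension at least $d$,
because $\{x_1\}\cdots\{x_d\}$ remains non-zero in its extension
$\C((x_1))\cdots((x_d))$. We prove nothing about odd primes or about the
conjectures for general fields.

\medskip
Our setting, the space of $\R$-places, is that of the paper \cite{KK} of K.~and F.-V.~Kuhlmann. For
real closed $R$, they study the space of $\R$-places of $R(y)$ as the space
of orderings in which the two edges of every ultrametric ball have been
glued together. They control this glueing by its continuity and by the
fact that two balls are nested or disjoint. Similar features appear in our study of
$k_*(K)$, regarded as a ring of functions on the space of orderings.

In Section~\ref{sectplaces} we show that the space of $\R$-places of a
Pythagorean field has dimension at most $1$. In Section~\ref{sectglue} we
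filter the functions by their degree on the sets of orderings that are
glued together. In Section~\ref{sectframes}, syzygies of the leading
terms are expressed by finite families of zero sets in the space of
$\R$-places. These sets need not be nested or disjoint. The main point is
that after sufficient refinement, any bounded number of them can be
replaced by sets which are. The remaining syzygies are treated in
Section~\ref{sectsyz}, and the results stated above are deduced in
Section~\ref{sectK}.

\section{Orderings, $\R$-places and sign functions}\label{sectplaces}
If a Pythagorean field of characteristic different from $2$ is not
formally real, then all of its elements are squares and our assertions
are trivial. So from now on, $K$ is a formally real Pythagorean field.

We denote by $X$ its space of orderings, by $M$ its space of $\R$-places,
and by $\lambda:X\to M$ the canonical mapping. The valuation belonging to
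$\xi\in M$ is $v_\xi\,$, and $\lambda^{-1}(\xi)$ is called the
\textbf{fiber} over $\xi$. The \textbf{real holomorphy ring} $\cH$
consists of the elements of $K$ on which all $\R$-places are finite. We
need three standard facts (see \cite[Theorem~3.10 and \S9]{L}).

\smallskip\noindent
(R1) \ $X$ and $M$ are compact Hausdorff spaces, and $\lambda$ is
continuous and surjective. In particular, $\lambda$ is closed.

\smallskip\noindent
(R2) \ The functions $\hat a:\xi\mapsto\xi(a)$, for $a\in\cH$, are
continuous and separate the points of $M$. By the Stone--Weierstrass
Theorem, they lie dense in $C(M,\R)$.

\smallskip\noindent
(R3) \ (Baer--Krull) If $v_\xi a=0$, then $a$ has the sign of $\xi(a)$ on
the whole fiber over $\xi$. If the values of $a_1,\ldots,a_r$ are linearly
independent in $v_\xi K/2v_\xi K$, then these elements take all $2^r$
combinations of signs on this fiber.

\begin{lemma}\label{bezout}
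Take $a,b\in K$, not both zero, and $c\in K$ with $c^2=a^2+b^2$. Then $a/c$
and $b/c$ lie in $\cH$, and $v_\xi c=\min\{v_\xi a,v_\xi b\}$ for all
$\xi\in M$.
\end{lemma}
\begin{proof}
From $(a/c)^2+(b/c)^2=1$ we see that every $\R$-place is finite on both
quotients and non-zero on at least one of them.
\end{proof}

Hence $\Delta:=K^\times/\cH^\times$, written additively, is a subgroup of
$\prod_\xi v_\xi K$ which is closed under pointwise minima. So it is a
lattice ordered group. For $0\leq p\in\Delta$, the \textbf{zero set}
\[
Z(p)\>:=\>\{\xi\in M\mid v_\xi p>0\}
\]
is closed by (R2). Note that $0\leq p\leq p'$ implies $Z(p)\subseteq Z(p')$.

\begin{proposition}\label{dim}
The covering dimension of $M$ is at most $1$.
\end{proposition}
\begin{proof}
By Alexandroff's criterion \cite[\S3.2]{En}, we have to show that every
continuous mapping $f$ from a non-empty closed set $Z\subseteq M$ to the
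unit circle $S^1\subset\C$ extends to $M$. By Tietze's Theorem and (R2),
there are $a,b\in\cH$ with $|\hat a+i\hat b-f|<1$ on $Z$. Take $c$ as in
Lemma~\ref{bezout} and set
\[
g\>:=\>\widehat{a/c}+i\,\widehat{b/c}:\;M\longrightarrow S^1.
\]
Then $c\in\cH$ and $\hat a+i\hat b=\hat c\,g$, whence $|\hat c-f/g|<1$ on
$Z$. Since $\hat c$ is real, $f/g$ has its values in
$S^1\setminus\{i\}\cong\R$. Therefore $f/g$ extends to $M$, and so does
$f$.
\end{proof}

Thus every open cover of $M$ has a finite open refinement in which no
three members meet, and $H^q(M,\cS)=0$ for all $q\geq2$ and all sheaves
$\cS$. We will also use that on a compact Hausdorff space, sheaf cohomology
agrees with \v Cech cohomology and commutes with direct limits
\cite[II.4.12, II.5.10]{Go}. All our sheaves are sheaves of $\F$-vector
spaces.

\smallskip
The \textbf{sign function} of $a\in K^\times$ is the continuous function
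$[a]:X\to\F$ which is $0$ where $a$ is positive and $1$ where $a$ is
negative. The sign functions form a vector space $V$ containing the
constant $1=[-1]$. We set $\oV:=V/\F$. For $v\in V$, we denote by
$\partial v$ the set of all $\xi$ such that $v$ is not constant on the
fiber over $\xi$. A statement about functions on $X$ is said to hold
\textbf{over} $Z\subseteq M$ if it holds on $\lambda^{-1}(Z)$.

\begin{lemma}\label{sep}
For $1\leq i\leq k$, take disjoint closed sets $Y_i\,,Y'_i\subseteq M$.
Then there are $v_1,\ldots,v_k\in V$ such that $v_i=0$ over $Y_i\,$,
$v_i=1$ over $Y'_i\,$, and the sets $\partial v_i$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Take a continuous mapping $t:M\to\R^k$ with $t_i=1$ on $Y_i$ and $t_i=-1$
on $Y'_i\,$. By Proposition~\ref{dim}, there are a finite open cover
$(O_a)$ without triple intersections and vectors $w_a\in\R^k$ with
$|t-w_a|<1/4$ on $O_a\,$. Moving the $w_a$ by less than $1/4$, we achieve
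that no point on any of the segments $[w_a,w_b]$ has two vanishing
coordinates.

Take a partition of unity $(\varphi_a)$ subordinate to the cover. The
$i$-th coordinate of $\sum_a\varphi_aw_a$ is positive on $Y_i$ and negative
on $Y'_i\,$, and no two coordinates have a common zero. These conditions
persist under small uniform perturbations. So by (R2) they hold for
$(\hat a_1,\ldots,\hat a_k)$ with suitable non-zero $a_i\in\cH$. By (R3),
we can take $v_i=[a_i]$.
\end{proof}

\section{Polynomial functions and the glueing}\label{sectglue}
Denote by $P_m$ the span of all products of at most $m$ sign functions, so
that $P_0=\F$ and $P_1=V$. Let $\cP_m$ be the image of the constant sheaf
$P_m$ in the sheaf $\lambda_*\F$ on $M$. We set
\[
C_m\>:=\>H^0(M,\cP_m)\qquad\mbox{and}\qquad\Gamma\>:=\>\cP_1/\cP_0\>.
\]
All objects with a negative index are zero. The $C_m$ are analogous to the
Nash constructible filtration of McCrory and Parusi\'nski \cite{MP}.

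\begin{lemma}\label{stalks}
A continuous function $X\to\F$ lies in $C_m$ if and only if on each fiber
it agrees with some element of $P_m\,$. The sheaf $\Gamma$ is a quotient of
the constant sheaf $\oV$, with stalks $v_\xi K/2v_\xi K$. Multiplication
induces exact sequences
\begin{equation}\label{PP}
0\longrightarrow\cP_{m-1}\longrightarrow\cP_m\longrightarrow
\Lambda^m\Gamma\longrightarrow0\>.
\end{equation}
\end{lemma}
\begin{proof}
Since $\lambda$ is closed, a continuous function $X\to\F$ that vanishes on
the fiber over $\xi$ vanishes over a neighborhood of $\xi$. So the stalk of
$\cP_m$ at $\xi$ is the restriction of $P_m$ to the fiber. Choose elements
of $K^\times$ whose values form a basis of $v_\xi K/2v_\xi K$. By (R3), the
square-free monomials of degree at most $m$ in their sign functions form
a basis of this stalk. This proves all assertions.
\end{proof}

We write $\Lambda:=\Lambda(\oV)$; Lemma~\ref{Kth} will show that this
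agrees with our earlier notation. The sequence (\ref{PP}) gives the
\textbf{leading term} $\sigma:C_m\to H^0(M,\Lambda^m\Gamma)$, whose kernel
is $C_{m-1}\,$. We define graded $\Lambda$-modules $B\subseteq Q'\subseteq
Q$ and $\Omega$ by
\begin{align*}
B_m&:=\sigma(P_m)\>, & Q_m&:=H^0(M,\Lambda^m\Gamma)\>,\\
Q'_m&:=\sigma(C_m)\>, & \Omega_m&:=H^1(M,\Lambda^m\Gamma)\>.
\end{align*}
So $B$ is the image of $\Lambda$ in $Q$. Further, we set
\[
L_m\>:=\>P_m+C_{m-1}\qquad\mbox{and}\qquad A_m\>:=\>L_m/L_{m-1}\>.
\]
Then $L_{m-1}\subseteq C_{m-1}\subseteq L_m\,$. Lemma~\ref{sep} shows that
$C_0\subseteq V$, whence $L_1=V$. It will turn out in Theorem~\ref{main}
that $L_m=P_m$ for all $m$.

Multiplication by $v\in V$ induces mappings $A_m\to A_{m+1}\,$. They vanish
for $v=1$, and their square is zero because $v^2=v$. Thus
$A=\bigoplus_mA_m$ is a graded $\Lambda$-module too. As usual,
$N(-1)_m=N_{m-1}$ for a graded module $N$.

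\begin{proposition}\label{seq1}
Define $\iota:Q'_m\to A_{m+1}$ by $\sigma(g)\mapsto g+L_m\,$. Then $\iota$
and $\sigma$ induce an exact sequence of graded $\Lambda$-modules
\[
0\longrightarrow(Q'/B)(-1)\longrightarrow A\longrightarrow B
\longrightarrow0\>.
\]
\end{proposition}
\begin{proof}
The mapping $\sigma:L_{m+1}\to B_{m+1}$ is onto, with kernel $C_m\,$. The
mapping $\sigma:C_m\to Q'_m/B_m$ is onto, with kernel $L_m\,$. Both commute
with multiplication by sign functions.
\end{proof}

In order to determine $Q/Q'$, we need:

\begin{lemma}\label{efface}
For every sheaf $\cS$ on $M$, the mapping $H^1(M,\cS)\to
H^1(M,\cS\otimes\cP_1)$ induced by $s\mapsto s\otimes1$ is zero.
Equivalently, the connecting homomorphism $H^0(M,\cS\otimes\Gamma)\to
H^1(M,\cS)$ is onto.
\end{lemma}
\begin{proof}
Represent a class by a cocycle $(s_{ab})$ on a finite open cover $(O_a)$
without triple intersections, and take a subordinate partition of unity
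$(\varphi_a)$. By Lemma~\ref{sep}, for $a\ne b$ we can choose $g_{ab}\in V$
with $g_{ab}+g_{ba}=1$ such that $g_{ab}=0$ over $\{\varphi_a\geq2/3\}$.

On $O_a\cap O_b$ we have $\varphi_a+\varphi_b=1$. So the section
$s_{ab}\otimes g_{ab}$ vanishes where $\varphi_b<1/3$, and it extends by
zero to $O_a\,$. Set $t_a:=\sum_{b\ne a}s_{ab}\otimes g_{ab}\,$. As there
are no triple intersections, on $O_a\cap O_b$ we find
\[
t_a+t_b\>=\>s_{ab}\otimes(g_{ab}+g_{ba})\>=\>s_{ab}\otimes1\>.\qedhere
\]
\end{proof}

\begin{proposition}\label{seq2}
There is an exact sequence of graded $\Lambda$-modules
\[
0\longrightarrow Q'\longrightarrow Q\stackrel{\delta}{\longrightarrow}
\Omega(-1)\longrightarrow0\>,
\]
where $\delta:Q_1\to H^1(M,\F)$ is the connecting homomorphism of
(\ref{PP}) for $m=1$.
\end{proposition}
\begin{proof}
The inclusion $\cP_{m-1}\to\cP_m$ factors through
$\cP_{m-1}\otimes\cP_1\,$. By Lemma~\ref{efface}, it induces zero on $H^1$.
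Since $H^2$ vanishes, the cohomology sequence of (\ref{PP}) yields
isomorphisms
\[
Q_m/Q'_m\>\cong\>H^1(M,\cP_{m-1})\qquad\mbox{and}\qquad
H^1(M,\cP_m)\>\cong\>\Omega_m
\]
for all $m$. These define $\delta$. It is $\Lambda$-linear because
multiplication by $v\in V$ maps the sequence (\ref{PP}) for $m$ to the one
for $m+1$.
\end{proof}

\section{Frames and nested zero sets}\label{sectframes}
We recall the \textbf{Cartan complex} (cf.\ \cite{AHH}). Take an
$\F$-vector space $W$ with basis $(e_i)$. Its divided power algebra
$D(W)=\bigoplus_jD_j(W)$ has a basis of monomials $e^{[\alpha]}$, indexed by
the multi-indices $\alpha$ of finite support. We write $\one_i$ for the
$i$-th unit multi-index. For a graded $\Lambda(W)$-module $N$, the Cartan
complex is
\[
D(W)\otimes N_0\longrightarrow D(W)\otimes N_1\longrightarrow\cdots\>,
\qquad d(e^{[\alpha]}\otimes x)=\sum_{i\in\supp\alpha}
e^{[\alpha-\one_i]}\otimes e_ix\>.
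\]
It does not depend on the basis and is functorial in the pair $(W,N)$. For
$w\in W$ and $s\in D(W)$ it satisfies
\begin{equation}\label{leibniz}
d(ws\otimes x)\>=\>s\otimes wx+w\cdot d(s\otimes x)\>.
\end{equation}
We denote its cohomology at $D(W)\otimes N_m$ by $T^m(N)$. Since
$D(W)\otimes\Lambda(W)$ is a free resolution of $\F$,
\begin{equation}\label{tor}
T^m(N)\>=\>\bigoplus_{j\geq0}\Tor_j^{\Lambda(W)}(N,\F)_{j+m}\>.
\end{equation}
A short exact sequence of modules gives a long exact sequence for the
$T^m$, and $T^m(N(-1))=T^{m-1}(N)$.

\medskip
By a \textbf{frame} we mean a vector space $W$ with a basis $(e_i)$ and a
closed set $Z_i\subseteq M$ for each $i$. A \textbf{morphism} of frames
$W\to W'$ is a linear mapping such that $Z'_l\subseteq Z_i$ whenever $e'_l$
occurs in the image of $e_i\,$. Let $\Gamma_W$ be the quotient of the
constant sheaf $W$ whose stalk at $\xi$ is $W/\langle e_i\mid\xi\notin
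Z_i\rangle$. We set
\[
Q(W)_m\>:=\>H^0(M,\Lambda^m\Gamma_W)\>=\>\bigoplus_{|S|=m}C(Z_S,\F)\,e_S\>,
\]
where $Z_S=\bigcap_{i\in S}Z_i\,$, $Z_\emptyset=M$ and
$e_S=\bigwedge_{i\in S}e_i\,$. The image of $\Lambda(W)$ in $Q(W)$ will be
denoted by $B(W)$; it is obtained by allowing only constant functions on
each $Z_S\,$. All of this is functorial for morphisms of frames.

We now approximate $\oV$ by frames. By the theorem of Effros, Handelman
and Shen \cite[Theorem~2.2]{EHS}, every dimension group, and in particular
every lattice ordered abelian group, is as an ordered group the limit of a
directed system of groups $\Z^r$ with the componentwise order and order
preserving transition mappings. We fix such a presentation
\[
\Delta\>=\>\varinjlim_\nu\,\Z^{r_\nu}\>.
\]
For $0\leq x\in\Z^{r_\nu}$ we write $Z(x)$ for the zero set of its image in
$\Delta$.

Since totally positive elements of $K$ are squares, $\oV=K^\times/\pm
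K^{\times2}$. This group maps onto $\Delta/2\Delta$. We fix a splitting
$\oV=V_0\oplus\Delta/2\Delta$ and a basis of the kernel $V_0\,$. Then
\[
W_\nu\>:=\>V_0\oplus\F^{\,r_\nu}
\]
becomes a frame if we attach the empty set to the basis vectors of $V_0$
and the set $Z(e)$ to each standard basis vector $e$. The transition
mappings, taken to be the identity on $V_0\,$, are morphisms of frames.

\begin{lemma}\label{limit}
The direct limits of $W_\nu\,$, $\Gamma_{W_\nu}\,$, $Q(W_\nu)$ and
$B(W_\nu)$ are $\oV$, $\Gamma$, $Q$ and $B$, respectively.
\end{lemma}
\begin{proof}
The first assertion is clear. The kernel of $\oV\to\Gamma_\xi$ is the sum
of $V_0$ and the image of $\{p\in\Delta\mid v_\xi p=0\}$. The latter group
is generated by its non-negative elements, since it contains
$p^+=\max\{p,0\}$ together with $p$. Each such element comes from some
$x\geq0$ in some $\Z^{r_\nu}$, and then $\xi\notin Z(e)$ for all basis
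vectors $e$ occurring in $x$. Conversely, a basis vector $e$ with
$\xi\notin Z(e)$ is sent to zero in $\Gamma_\xi\,$. This proves the second
assertion. The others follow because exterior powers, sections over $M$
and images commute with direct limits.
\end{proof}

For a frame $W$, the Cartan complexes of $Q(W)$ and $B(W)$ are
multigraded: we give $e^{[\beta]}\otimes c\,e_S$ the multidegree
$\beta+\sum_{i\in S}\one_i\,$. If $\supp\alpha=I$, then the component of
multidegree $\alpha$ for $Q(W)$ is the \v Cech complex
\begin{equation}\label{cech}
C(M,\F)\longrightarrow\bigoplus_{i\in I}C(Z_i,\F)\longrightarrow
\bigoplus_{S\subseteq I,\;|S|=2}C(Z_S,\F)\longrightarrow\cdots\>,
\end{equation}
starting in degree $0$. For $B(W)$ it is the subcomplex of constant
functions. This is the computation behind Hochster's formula (cf.\
\cite{AHH}).

A family of sets is called \textbf{laminar} if any two of its members are
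nested or disjoint, as is the case for ultrametric balls. The next lemma
is a simple relative of Fr\"oberg's theorem on chordal graphs \cite{Fr}.

\begin{lemma}\label{laminar}
If the sets $Z_i$ of a frame $W$ form a laminar family, then
$T^m(Q(W))=T^m(B(W))=0$ for $m\geq2$.
\end{lemma}
\begin{proof}
We show by induction on $|I|$ that (\ref{cech}) is exact in degrees
$\geq2$. If the $Z_i\,$, $i\in I$, are pairwise disjoint, then it is zero
in these degrees. Otherwise, $Z_i\subseteq Z_l$ for two distinct $i,l\in
I$. The summands with $i\in S$ form a subcomplex. As $Z_S=Z_{S\cup\{l\}}$
for these $S$, this subcomplex is the cone of an isomorphism, hence
acyclic. The quotient is the complex for $I\setminus\{i\}$. The same
argument applies to constant functions.
\end{proof}

\begin{proposition}\label{QB}
We have $T^m(Q)=T^m(B)=0$ for $m\geq2$.
\end{proposition}
\begin{proof}
Let $N$ stand for $Q$ or $B$. By Lemma~\ref{limit}, it suffices to show
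that every cycle $z\in D_j(W_{\nu_0})\otimes N(W_{\nu_0})_m$ becomes a
boundary at a later stage. Set $n:=j+m$ and $s:=\binom n2+1$.

We choose $\nu_0\leq\nu_1\leq\ldots\leq\nu_s\,$, and call $\Z^{r_{\nu_t}}$
level $t$, in such a way that the following holds. For any two basis
vectors $e,e'$ of level $t<s$ there are $x,y\geq0$ of level $t+1$ with
\begin{equation}\label{split}
e+y\>=\>e'+x\;\mbox{ at level }t+1\>,\qquad Z(x)\cap Z(y)=\emptyset\>.
\end{equation}
This is possible. Indeed, if $p,p'\in\Delta$ are the images of $e,e'$, then
$p+(p'-p)^+=p'+(p-p')^+$, and the zero sets of $(p-p')^+$ and $(p'-p)^+$
are disjoint. Finitely many such elements and equations lift to a later
stage.

We now work in the frame $W_{\nu_s}\,$, with basis $(e_i)$ and sets
$Z_i\,$. For $0\leq t\leq s$ we define closed sets $Y_i^t$. If $e_i\in
V_0\,$, we set $Y_i^t:=\emptyset$. Otherwise, let $E_i^t$ be the set of
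those basis vectors of level $t$ whose image at level $s$ has positive
$i$-th coordinate, and set
\[
Y_i^t\>:=\>\bigcap_{e\in E_i^t}Z(e)\>,
\]
an empty intersection being $M$. If $x\geq0$ is of level $t$ and its image
at level $s$ has positive $i$-th coordinate, then some member of $E_i^t$
occurs in $x$, so that $Y_i^t\subseteq Z(x)$. In particular,
\[
Z_i\>=\>Y_i^s\>\subseteq\>Y_i^{s-1}\>\subseteq\>\ldots\>\subseteq\>Y_i^0\>.
\]

We claim that \emph{if $t<s$ and $Y_i^t$, $Y_l^t$ are not nested, then
$Y_i^{t+1}$, $Y_l^{t+1}$ are disjoint.} Under this assumption, $e_i,e_l
\notin V_0\,$, and there are $e\in E_i^t\setminus E_l^t$ and $e'\in
E_l^t\setminus E_i^t$. Take $x,y$ as in (\ref{split}). At level $s$, the
equation shows that $x$ has positive $i$-th coordinate and $y$ has positive
$l$-th coordinate. Hence $Y_i^{t+1}\subseteq Z(x)$ and $Y_l^{t+1}\subseteq
Z(y)$, which proves the claim.

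Take a multidegree $\alpha$ for $W_{\nu_s}$ with $|\alpha|=n$, and set
$I:=\supp\alpha$. The number of disjoint pairs in the family
$(Y_i^t)_{i\in I}$ does not decrease with $t$. By our claim, it increases
from $t$ to $t+1$ unless this family is laminar. Since $|I|\leq n$, it never
exceeds $\binom n2$. So there is some $t$ for which the family is laminar.

Let $W'$ and $W''$ be the frames with basis $(e_i)_{i\in I}$ and with the
sets $Y_i^t$ and $Z_i\,$, respectively. The coordinate projection
$W_{\nu_s}\to W''$ is a morphism of frames. It respects multidegrees and
induces an isomorphism on the components of multidegree $\alpha$. Its
composition with $W_{\nu_0}\to W_{\nu_s}$ factors as
\[
W_{\nu_0}\longrightarrow W'\stackrel{\rm id}{\longrightarrow}W''\>.
\]
Both arrows are morphisms of frames, the first because $Y_i^t\subseteq
Y_i^0$ and the second because $Z_i\subseteq Y_i^t$. By
Lemma~\ref{laminar}, $z$ becomes a boundary for $W'$, hence also for $W''$.
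Therefore, the component of multidegree $\alpha$ of its image at stage
$\nu_s$ is a boundary. As this holds for every $\alpha$, we are done.
\end{proof}

\section{Syzygies of $Q'$ and $A$}\label{sectsyz}
We abbreviate $D:=D(\oV)$.

\begin{proposition}\label{Qprime}
We have $T^m(Q')=0$ for $m\geq2$.
\end{proposition}
\begin{proof}
Consider the Cartan complex of sheaves
\[
D\longrightarrow D\otimes\Gamma\longrightarrow D\otimes\Lambda^2\Gamma
\longrightarrow\cdots\>.
\]
If we split $\oV\cong U\oplus\Gamma_\xi$ with $U$ the kernel of
$\oV\to\Gamma_\xi\,$, then its stalk at $\xi$ becomes $D(U)\otimes
D(\Gamma_\xi)\otimes\Lambda(\Gamma_\xi)$. So the complex is a resolution of
the kernel $\cS$ of its first arrow. By Proposition~\ref{dim}, its
hypercohomology spectral sequence has only the two rows
$E_2^{m,0}=T^m(Q)$ and $E_2^{m,1}=T^m(\Omega)$. This gives exact sequences
\[
H^{m+1}(M,\cS)\longrightarrow T^m(\Omega)\longrightarrow T^{m+2}(Q)
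\qquad(m\geq0)\>.
\]
The last term is zero by Proposition~\ref{QB}. Hence $T^m(\Omega)=0$ for
$m\geq1$, and $T^0(\Omega)$ is the image of $H^1(M,\cS)$ in
$H^1(M,D)=D\otimes\Omega_0\,$.

By Lemma~\ref{efface} and the naturality of connecting homomorphisms,
every element of $T^0(\Omega)$ is therefore of the form
$(1\otimes\delta)(z)$ with $z\in H^0(M,\cS\otimes\Gamma)\subseteq D\otimes
Q_1\,$. Such an element $z$ is a cycle, because
$d(s\otimes\gamma)=d(s\otimes1)\wedge\gamma=0$ for germs $s$ of $\cS$ and
$\gamma$ of $\Gamma$. So $T^1(Q)\to T^0(\Omega)$ is onto.

Proposition~\ref{seq2} yields exact sequences
\[
T^{m-1}(Q)\longrightarrow T^{m-2}(\Omega)\longrightarrow T^m(Q')
\longrightarrow T^m(Q)\>.
\]
For $m\geq2$, we have shown that the first arrow is onto and that the last
term is zero.
\end{proof}

It remains to treat $T^1(Q')$. For a basis vector $e_i$ of a frame
$W=W_\nu\,$, we will denote by $u_i\in V$ a representative of its image in
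$\oV$. By Lemma~\ref{limit}, $u_i$ is constant on the fiber over each
$\xi\notin Z_i\,$. If $g\in C_1$ and $\sigma(g)$ is the image of
$\sum_ic_ie_i\in Q(W)_1\,$, then on the fiber over any $\xi\in M$,
\begin{equation}\label{germ}
g\>\equiv\sum_{i:\;\xi\in Z_i}c_i(\xi)\,u_i\qquad\mbox{modulo constants.}
\end{equation}

\begin{lemma}\label{products}
Take an open set $O\subseteq M$ and $g\in C_1$ with $g=0$ over $M\setminus
O$. Then $g$ is a sum of products $\theta u$, where $\theta,u\in V$ and
$u=0$ over $M\setminus O$.
\end{lemma}
\begin{proof}
Represent $\sigma(g)$ by a finite sum $\sum_{i=1}^kc_ie_i\in
Q(W_\nu)_1\,$. The restriction of $\sigma(g)$ to the compact set
$M\setminus O$ is zero. After increasing $\nu$, we may therefore assume
that $c_i=0$ on $Z_i\setminus O$. By Lemma~\ref{sep} there are $v_i\in V$,
with pairwise disjoint sets $\partial v_i\,$, such that $v_i=c_i\circ
\lambda$ over $Z_i$ and $v_i=0$ over $M\setminus O$. Set
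\[
h\>:=\>g+\sum_iu_iv_i\qquad\mbox{and}\qquad\theta\>:=\>\sum_iv_i\>.
\]
It suffices to prove the assertion for $h$.

By (\ref{germ}), on the fiber over $\xi$ the function $h$ is congruent
modulo constants to the sum of those $u_iv_i$ for which $\xi\notin Z_i\,$.
These $u_i$ are constant on the fiber, and at most one of $v_1,\ldots,v_k$
is not. Hence $h$ or $h+\theta$ is constant on the fiber. Since also $h=0$
over $M\setminus O$, it follows that for each $\kappa\in\F$, the closed
sets
\[
\lambda(\{\theta=\kappa,\,h=1\})\qquad\mbox{and}\qquad
\lambda(\{\theta=\kappa,\,h=0\})\cup(M\setminus O)
\]
are disjoint. Choose $w_\kappa\in V$ equal to $1$ over the first set and to
$0$ over the second. Then $h=\theta w_1+(1+\theta)w_0\,$.
\end{proof}

\begin{proposition}\label{kill}
The mapping $T^1(Q')\to T^2(A)$ induced by $\iota$ is zero.
\end{proposition}
\begin{proof}
Take a cycle $z\in D\otimes Q'_1\,$. We write it as a sum of tensors, lift
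both factors of each of them to some $W_\nu\,$, and increase $\nu$ until
the lift is a cycle. This cycle has the form
\[
\sum_\beta e^{[\beta]}\otimes q_\beta\>,\qquad
q_\beta=\sum_ic_{\beta,i}\,e_i\in Q(W_\nu)_1\>,
\]
where the image of $q_\beta$ in $Q_1$ is $\sigma(g_\beta)$ for some
$g_\beta\in C_1\,$. We take $g_\beta=0$ if $q_\beta=0$, and we keep the
notation $e^{[\beta]}$ for the images of the monomials in $D$.

For a multi-index $\alpha$, set $Z^\alpha:=\bigcup_{i\in\supp\alpha}Z_i\,$.
By (\ref{cech}), the cycle condition says that the functions
$c_{\alpha-\one_i,\,i}\,$, for $i\in\supp\alpha$, agree on the
intersections of their domains. So they glue to a continuous function
$c_\alpha:Z^\alpha\to\F$. By Lemma~\ref{sep}, we can choose $v_\alpha\in V$
equal to $c_\alpha\circ\lambda$ over $Z^\alpha$, with $v_\alpha=0$ if
$c_\alpha=0$. In $D\otimes A_2$ we have
\[
\iota(z)+d\Bigl(\sum_\alpha e^{[\alpha]}\otimes v_\alpha\Bigr)\>=\>
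\sum_\beta e^{[\beta]}\otimes h_\beta\>,\qquad
h_\beta:=g_\beta+\sum_iu_i\,v_{\beta+\one_i}\>.
\]
We will show that each single term $e^{[\beta]}\otimes h_\beta$ is a
boundary.

On the fiber over $\xi$, the factor $v_{\beta+\one_i}$ is constant if
$\xi\in Z_i\,$, and the factor $u_i$ is constant otherwise. Hence
$h_\beta\in C_1\,$. Now take $\xi\in Z^\beta$. Then all $v_{\beta+\one_i}$
are constant on the fiber, with value $c_{\beta,i}(\xi)$ if $\xi\in Z_i\,$.
So (\ref{germ}) shows that $h_\beta$ is constant on this fiber. By
Lemma~\ref{sep}, $h_\beta$ agrees over $Z^\beta$ with an element of
$V=L_1\,$. Subtracting this element does not change the class in $A_2\,$,
so we may assume that $h_\beta=0$ over $Z^\beta$.

The values of the $u_i\,$, $i\in\supp\beta$, partition $M\setminus Z^\beta$
into finitely many open sets $O$, and $X$ into finitely many clopen sets.
Multiplying by the characteristic functions of the latter, we write
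$h_\beta$ as a sum of functions each of which vanishes over the complement
of one of the sets $O$. On every fiber, each summand equals $h_\beta$ or
$0$, so the summands lie in $C_1\,$. By Lemma~\ref{products}, $h_\beta$ is a
sum of products $\theta u$ of sign functions such that every $u_i$ with
$i\in\supp\beta$ is constant on $\{u=1\}$.

For such a product we have $u_iu\in\{0,u\}\subseteq L_1$ for all
$i\in\supp\beta$. Hence $d(e^{[\beta]}\otimes u)=0$ in $D\otimes A_2\,$. If
$\bar\theta$ denotes the class of $\theta$ in $\oV$, then (\ref{leibniz})
gives
\[
d(\bar\theta\,e^{[\beta]}\otimes u)\>=\>e^{[\beta]}\otimes\theta u\>.
\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
We have $T^m(A)=0$ for $m\geq2$. Further, $L_m=P_m$ for all $m$, so that
$A=\bigoplus_mP_m/P_{m-1}\,$.
\end{theorem}
\begin{proof}
Take $m\geq2$. Since $T^m(B)=0$ by Proposition~\ref{QB}, both mappings
\[
T^{m-1}(Q')\longrightarrow T^{m-1}(Q'/B)\longrightarrow T^m(A)
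\]
are onto; for the second we use Proposition~\ref{seq1}. Their composition
is induced by $\iota$. It is zero, by Proposition~\ref{kill} if $m=2$ and
by Proposition~\ref{Qprime} if $m\geq3$. This proves the first assertion.

The summand $j=0$ in (\ref{tor}) now shows that $A_m=\oV\!\cdot A_{m-1}$ for
$m\geq2$. That is, $L_m$ is spanned by $V\cdot L_{m-1}\,$. As $L_0=P_0$ and
$L_1=P_1\,$, the second assertion follows by induction.
\end{proof}

\section{Milnor rings and Galois groups}\label{sectK}
We set $F=K(\sqrt{-1})$ and $\varepsilon=\{-1\}\in k_1(K)$. The following
consequence of Voevodsky's theorem is known; it goes back to the solution
of Marshall's signature problem by Dickmann and Miraglia \cite{DM}. We
include the short proof.

\begin{lemma}\label{Kth}
The element $\varepsilon$ is not a zero divisor in $k_*(K)$, and
\[
k_*(F)\>\cong\>k_*(K)/(\varepsilon)\>\cong\>\bigoplus_mP_m/P_{m-1}
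\]
as graded algebras. In particular, $F^\times/F^{\times2}\cong\oV$.
\end{lemma}
\begin{proof}
Take $0\ne z=a+b\sqrt{-1}\in F$, and choose $c\in K$ with $c^2=a^2+b^2$ and
$a+c\ne0$. Then
\begin{equation}\label{half}
(z+c)^2\>=\>2(a+c)\,z\>.
\end{equation}
So $F^\times=K^\times F^{\times2}$, and the restriction $k_*(K)\to k_*(F)$
is onto. By \cite{V}, the cohomology sequence of the quadratic extension
$F|K$ (see \cite{Ar}) reads
\[
k_{m-1}(K)\stackrel{\varepsilon}{\longrightarrow}k_m(K)
\stackrel{\rm res}{\longrightarrow}k_m(F)
\stackrel{\rm cor}{\longrightarrow}k_m(K)
\stackrel{\varepsilon}{\longrightarrow}k_{m+1}(K)\>.
\]
As ${\rm cor}\circ{\rm res}=2=0$, the corestriction vanishes. Hence
$\varepsilon$ is not a zero divisor, and $k_*(F)\cong k_*(K)/(\varepsilon)$.

It follows that each $k_m(K)$ embeds in the ring $k_*(K)/(\varepsilon-1)$.
This ring is boolean since $\{a\}^2=\varepsilon\{a\}$, so its elements are
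separated by its homomorphisms to $\F$. These are the characters
$\chi:K^\times\to\F$ with $\chi(-1)=1$ and $\chi(a)\chi(1-a)=0$ for
$a\ne0,1$, that is, the orderings of $K$. Therefore $\{a\}\mapsto[a]$ induces
isomorphisms $k_m(K)\cong P_m\,$, under which multiplication by
$\varepsilon$ becomes the inclusion $P_{m-1}\subseteq P_m\,$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{module}]
By Lemma~\ref{Kth} and Theorem~\ref{main}, $k_*(F)\cong A$, and we have an
exact sequence $0\to J\to\Lambda\to A\to0$. Since $J_0=J_1=0$, the groups
$T^0(J)$ and $T^1(J)$ vanish. Since $T^m(\Lambda)=0$ for $m\geq1$, we find
that $T^m(J)\cong T^{m-1}(A)=0$ for $m\geq3$. By (\ref{tor}), this is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koszul}]
This is a standard change of rings argument (cf.\ \cite[Section~6]{P1}).
For a surjection $R\to A$ of commutative connected graded $\F$-algebras,
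there is a spectral sequence of graded spaces
\[
E^2_{p,q}\>=\>\Tor^A_p(\F,\F)\otimes\Tor^R_q(A,\F)\;\Longrightarrow\;
\Tor^R_{p+q}(\F,\F)\>.
\]
We apply it with $A=k_*(F)$, and first with $R=\Lambda$. By
Theorem~\ref{module}, $\Tor^\Lambda_q(A,\F)$ is concentrated in degree
$q+1$ for $q\geq1$. Assume that $\Tor^A_{p'}(\F,\F)$ is concentrated in
degree $p'$ for all $p'<p$. Then the targets $E^r_{p-r,\,r-1}$ of the
differentials leaving $E^r_{p,0}\,$, for $r\geq2$, are concentrated in
degree $p$. So is $E^\infty_{p,0}\,$, because $\Lambda$ is Koszul. Hence the
same holds for $E^2_{p,0}=\Tor^A_p(\F,\F)$. By induction, $k_*(F)$ is
Koszul.

Now take $R=k_*(K)$. By Lemma~\ref{Kth}, $\Tor^R_q(A,\F)$ is concentrated
in degree $q$ for $q=0,1$ and is zero for $q\geq2$. Thus every $E^2_{p,q}$
is concentrated in degree $p+q$, and $k_*(K)$ is Koszul.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
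We use \cite[Theorem~2]{P1}. It states that for a field $F$ containing
$\sqrt{-1}$, the maximal pro-$2$ Galois group of the radical extension in
question is free, provided that the norm residue mapping of $F$ is
bijective in degree $2$ and injective in degree $3$, and that $J$ has the
property stated in Theorem~\ref{module}. The first condition holds by
\cite{V}.

It remains to identify this group. If $z=a+b\sqrt{-1}$ has norm $1$, then
$c=\pm1$ in (\ref{half}), and $2(a+c)=c\,((a+c)^2+b^2)$ is a square in $F$.
So $z$ is a square in $F$. Its square roots again have norm $1$, since
norms are sums of squares. Starting from $z=-1$, we see that $F$ contains
all roots of unity of $2$-power order. By Kummer theory, the radical
extension is the maximal abelian pro-$2$ extension of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{invol}]
We may assume that $G\ne1$. The fixed field of an involution of $G_k(2)$ is
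Euclidean, that is, ordered with all positive elements being squares
\cite{Be}. The fixed field $K$ of $G$ is an intersection of such fields,
hence formally real and Pythagorean, and $G=G_K(2)$. So $H^*(G,\F)\cong
k_*(K)$ is Koszul. The closed commutator subgroup of $G$ lies in $G_F(2)$.
Hence the second one is a closed subgroup of the free pro-$2$ group of
Corollary~\ref{free}, and is itself free.
\end{proof}

\begin{remark}
The graded ring $\bigoplus_mP_m$ is defined for every formally real field.
Our proof does not extend to this generality, since it depends on
Lemma~\ref{bezout} both for the frames and for the dimension of $M$. Indeed,
the space of $\R$-places of $\R(x,y)$ has covering dimension $2$
\cite{BKKMP}.
\end{remark}

\noindent
\textbf{Open Problem:} Is $\bigoplus_mP_m$ Koszul for every formally real
field?

\end{document}
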